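# Minimax Regret for Arbitrary Policy Classes: A Converse to Penalized Welfare Maximization

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper characterizes the minimax regret of the treatment assignment problem for any class of feasible allocations, any restriction on the distribution of covariates, and any known propensity score, which may vanish. The answer is given by a short sequence of numbers that measure how well the class can be approximated by a menu of allocations drawn up from the covariates alone. Up to universal constants, minimax regret is at least the largest of these numbers and, with three times as much data, at most their sum. The two expressions differ by at most a logarithmic factor, and each is sometimes the true order. The lower bound comes from a construction that turns any decision rule into a sieve. It follows that a chained form of penalized welfare maximization reproduces the oracle inequality of every decision rule, up to a logarithmic factor and a root-$n$ term. We also obtain the optimal conversion of noise-free classification rates into regret rates, and exact minimax rates for monotone allocations with and without overlap.

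KEYWORDS: Treatment Choice, Minimax Regret, Model Selection, Statistical Learning

JEL classification codes: C14, C21, C44, C52

## 1 Introduction

This paper asks how small the regret of a statistical treatment rule can be. As in Manski (2004), a planner uses experimental data to pick an allocation of treatments from a feasible class, and is judged by her worst-case shortfall in expected welfare. Most of what is known concerns classes of finite VC dimension, or multi-treatment analogues of them (Kitagawa and Tetenov, 2018; Athey and Wager, 2021; Jin et al., 2022; Zhou et al., 2023). Classes defined by shape restrictions are typically larger. For them, regret cannot vanish uniformly unless something is assumed about the population (Stoye, 2009; Kitagawa and Tetenov, 2018).

Mbakop and Tabord-Meehan (2021) handle such classes with a sieve and a complexity penalty. Their Penalized Welfare Maximization (PWM) rule has small regret when the sieve approximates the class uniformly over the admitted distributions. This leaves three questions open. Must a good sieve exist whenever small regret is attainable? Which sieve and penalty give the best rate? Could an altogether different rule do much better?

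We answer these questions with no assumption on the class, on the family of covariate distributions, or on overlap. For each of about $\log_2 n$ scales $u$, we define a number $\rho_n(u)$ that records the best tradeoff between approximation error and complexity among sieves computed from covariates. Outcomes play no part in its definition. For outcomes with range $M$, we prove that the minimax regret $R_n$ satisfies
$$cM\max_u\rho_n(u)\le R_n,\qquad R_{3n}\le CM\sum_u\rho_n(u),$$
with universal constants. When the $\rho_n(u)$ decay geometrically away from their peak, the maximum and the sum have the same order.

The main step is a converse to model selection. We run an arbitrary decision rule on outcomes simulated from its own earlier recommendations, and show that the allocations it produces form a good sieve. Consequently, any guarantee that holds uniformly over outcome distributions, for any rule, holds for a PWM rule up to a logarithmic factor and a root-$n$ term under strict overlap.

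We then derive several exact rates. Suppose that allocations can be learned from $m$ noise-free examples with error $m^{-\alpha}$. Then regret of order $(\log n/n)^\alpha$, $n^{-1/2}\log^{3/2}n$ or $n^{-1/2}$ is attainable according as $\alpha<1/2$, $\alpha=1/2$ or $\alpha>1/2$, and none of these rates can be improved in general. For the monotone allocations of Mbakop and Tabord-Meehan (2021), under the assumption that gives them the rate $n^{-1/3}$, the minimax rate is exactly $n^{-1/2}\log^{3/4}n$.

In learning theory, the corresponding problem goes back to Benedek and Itai (1991). They conjectured that metric entropy characterizes learnability under a family of distributions, and Dudley et al. (1994) disproved this. Lechner and Ben-David (2023) ruled out characterizations by a scale-free dimension; see also Hopkins et al. (2025). The closest work to ours is Hopkins et al. (2024). They show that noise-free learnability is equivalent to the existence of covers built from unlabelled data, and that it implies learnability under arbitrary noise. Our menus are ordered versions of their covers. Their general bound converts the noise-free rate $m^{-\alpha}$ into $n^{-\alpha/(1+2\alpha)}$, which is polynomially slower than the rates above.

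Several of our tools are borrowed. Sieves built from a first sample appear in Buescher and Kumar (1996) and Lugosi and Nobel (1999), and our complexity measure is modelled on the index of resolvability of Barron and Cover (1991). The upper bound uses chaining (Dudley, 1967; Audibert and Bousquet, 2007) and clipped propensity weights (Swaminathan and Joachims, 2015), with a separate estimator for each link as in Bartl and Mendelson (2025). Zou (2026) uses chaining over approximating classes to get optimal distribution-free rates for partial concepts. The converse uses a coding lemma of Li and El Gamal (2018). It is related in spirit to Haussler (1995), who derives an entropy bound from a prediction algorithm, and to Yang and Barron (1999), who relate minimax risk to entropy when the metric is known.

Section 2 describes the decision problem. Section 3 gives the general results and two ways of constructing menus. Section 4 treats monotone allocations. All proofs are in the appendices.

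## 2 Setup and Notation

Let $\mathcal T$ be a finite set of treatments. A unit has covariates $X$ in a measurable space $\mathcal X$ and potential outcomes $(Y(t))_{t\in\mathcal T}$. It receives a treatment $D$ and reveals $Y=Y(D)$. The planner sees independent copies $(Y_i,D_i,X_i)$ of $(Y,D,X)$.

**Assumption 2.1.** The potential outcomes lie in $[-M/2,M/2]$ and are independent of $D$ given $X$. The propensity score $e(t|x)=\Pr(D=t\mid X=x)$ is known.

We maintain this assumption throughout, with $M$ and $e$ fixed. The propensity score may be zero. We say that *strict overlap* holds if $e(t|x)\ge\kappa>0$ for all $t$ and $x$, and we impose this only where stated. Write $\mathcal P(\mu)$ for the set of joint distributions that satisfy Assumption 2.1 and have $X\sim\mu$.

An *allocation* is a map $G:\mathcal X\to\mathcal T$, and its welfare is $W(G)=E[Y(G(X))]$. When $\mathcal T=\{0,1\}$ we identify $G$ with the treated set. Let $\mathcal G$ be a nonempty class of feasible allocations, with $W^*_{\mathcal G}=\sup_{G\in\mathcal G}W(G)$. Let $\mathcal M$ be a nonempty family of covariate distributions.

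**Example 2.1.** Kitagawa and Tetenov (2018) take $\mathcal G$ to be a VC class and $\mathcal M$ to contain every distribution.

**Example 2.2.** On $\mathcal X=[0,1]^2$, the *monotone allocations* are the sets $\{x:x_2\ge f(x_1)\}$ with $f:[0,1]\to[0,1]$ nondecreasing. Mbakop and Tabord-Meehan (2021) pair this class with the family of distributions under which $X_1$ has a conditional density given $X_2$ bounded by a constant $A\ge1$.

A *decision rule* is a possibly randomized map from the data into $\mathcal G$. The minimax regret with $n$ observations is
$$R_n=\inf_{\hat G}\ \sup_{\mu\in\mathcal M}\ \sup_{P\in\mathcal P(\mu)}E\big[W^*_{\mathcal G}-W(\hat G)\big].$$
It is nonincreasing in $n$. Data-dependent allocations are always taken to be jointly measurable in the data, the randomization and $x$. The letters $c$ and $C$ denote positive constants, which are universal unless a dependence is indicated.

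## 3 Minimax Regret and Penalized Welfare Maximization

Section 3.1 motivates and defines our measure of complexity. Section 3.2 shows that it governs minimax regret. Section 3.3 evaluates it for two kinds of menus.

### 3.1 Penalized Welfare Maximization: Background and Motivation

Take a binary treatment with strict overlap, and a sieve $\{\mathcal G_k\}$ with VC dimensions $V_k$. Mbakop and Tabord-Meehan (2021) bound the regret of PWM by
$$\inf_k\Big[C\frac M\kappa\sqrt{\frac{V_k}n}+\big(W^*_{\mathcal G}-W^*_{\mathcal G_k}\big)+\sqrt{\frac kn}\Big]+O(n^{-1/2}).$$
We make three changes that turn such a tradeoff into a necessary condition. The sieve may depend on the covariates. Approximation is measured in a distance that reflects the experimental design. Finally, the tradeoff is made separately at each of several scales.

For a scale $u\in(0,1]$, put
$$a_u(x,t)=\frac{u}{\max\{e(t|x),u\}}.$$
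Shifting the mean of $Y(t)$ at $x$ by an amount $a$ puts welfare of order $a$ at stake and generates information of order $e(t|x)a^2$. So $a_u$ is the largest shift in $[0,1]$ for which information per unit of welfare is at most $u$. Define
$$w_u(x;G,H)=\big[a_u(x,G(x))+a_u(x,H(x))\big]\mathbf 1\{G(x)\ne H(x)\},\qquad d_u(G,H)=\int w_u(x;G,H)\,d\mu(x).$$
The dependence of $d_u$ on $\mu$ is left implicit. It is a weighted $L_1$ distance between the graphs of $G$ and $H$, so it obeys the triangle inequality. Moreover,
$$d_{u/2}\le d_u\le2d_{u/2},\qquad d_1(G,H)=2\mu(G\ne H).\tag{1}$$

A *menu* is a sequence $L=(G_1,G_2,\dots)$ of elements of $\mathcal G$, computed from the covariates $X_1,\dots,X_{2n}$ and independent randomization. Its initial segments form a sieve. The cost of describing an allocation $G$ with this menu is
$$r(u;L,G,\mu)=E\min_{j\ge1}\Big\{d_u(G,G_j)+\frac{\log j}{nu}\Big\}.$$
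Our measure of complexity is
$$\rho_n(u)=\inf_L\ \sup_{\mu\in\mathcal M}\ \sup_{G\in\mathcal G}\ r(u;L,G,\mu).$$
The menu must be drawn up without knowing $\mu$, although it is judged in a distance that depends on $\mu$.

### 3.2 Minimax Regret: General Results

Let $\mathcal U_n=\{1,\tfrac12,\tfrac14,\dots\}\cap[\tfrac1{2n},1]$. This set has at most $2+\log_2n$ elements. The following is our main result.

**Theorem 3.1.** *There are universal constants $c,C>0$ such that, for every $\mathcal T$, $\mathcal G$, $\mathcal M$, $e$ and $n\ge1$,*
$$cM\max_{u\in\mathcal U_n}\rho_n(u)\le R_n\qquad\text{and}\qquad R_{3n}\le CM\sum_{u\in\mathcal U_n}\rho_n(u).$$

**Remark 3.1.** The sum cannot be replaced by the maximum, nor the maximum by the sum. Appendix B gives two problems in which these differ by a factor of order $\log n$. Minimax regret has the order of the sum in the first and of the maximum in the second.

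Theorem 3.1 follows from two results that hold for each pair $(G,\mu)$ separately. The first concerns the rule that attains the upper bound.

Fix a reference allocation $G_\circ\in\mathcal G$ and an integer $K\ge0$. Let $u_k=2^{k-K}$, and take a menu $L_k=(G_{k,j})_{j\ge1}$ for each $k=0,\dots,K$. From the last $n$ of $3n$ observations, compute
$$W_{n,k}(G)=\frac1n\sum_{i=2n+1}^{3n}\frac{Y_i\mathbf 1\{D_i=G(X_i)\}}{\max\{e(D_i|X_i),u_k\}},\qquad \hat d_k(G,H)=\frac1n\sum_{i=2n+1}^{3n}w_{u_k}(X_i;G,H).$$
A *chain* is a vector $\mathbf j=(j_0,\dots,j_K)$ of positive integers with $\log j_k\le2n$. It selects the allocations $H_k=G_{k,j_k}$. Set $H_{-1}=G_\circ$ and $j_{-1}=1$, and define the penalized welfare of the chain by
$$F(\mathbf j)=\sum_{k=0}^K\big[W_{n,k}(H_k)-W_{n,k}(H_{k-1})\big]-M\sum_{k=0}^K\Big[\hat d_k(H_{k-1},H_k)+\frac{18\log(j_{k-1}j_k)}{nu_k}\Big].$$
The *chained PWM rule* maximizes $F$ and returns the last allocation $H_K$ of the maximizing chain. Each refinement is thus charged only for the people whose treatment it changes. Put
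$$\delta(G,\mu)=d_{u_0}(G,G_\circ)+\frac1{nu_0}.$$

**Theorem 3.2.** *For every allocation $G$, every $\mu$ and every $P\in\mathcal P(\mu)$, the chained PWM rule $\hat G$ satisfies*
$$E[W(G)-W(\hat G)]\le27M\sum_{k=0}^Kr(u_k;L_k,G,\mu)+18M\delta(G,\mu).$$

The second result is the converse. It involves only a small set of *test distributions* $P_{u,G,\mu}\in\mathcal P(\mu)$. Under $P_{u,G,\mu}$, the potential outcomes are independent given $X$, take the values $\pm M/2$, and have means
$$E[Y(t)\mid X=x]=\frac M4\,a_u(x,t)\,\big(2\cdot\mathbf 1\{t=G(x)\}-1\big).$$
Then $G$ is the first-best allocation, and
$$W(G)-W(H)=\frac M4\,d_u(G,H)\quad\text{for every }H.\tag{2}$$

**Theorem 3.3.** *Let $\tilde G$ be any decision rule using $n$ observations, and let $b_k(G,\mu)$ be the value of $E[W(G)-W(\tilde G)]$ under $P_{u_k,G,\mu}$. There are menus $L_0,\dots,L_K$ such that, simultaneously for every allocation $G$, every $\mu$ and every $k$,*
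$$r(u_k;L_k,G,\mu)\le\frac4M\,b_k(G,\mu)+\frac{16}M\sum_{l<k}2^{l-k}\,b_l(G,\mu)+2^{-k}\delta(G,\mu).$$

To build a menu, we simulate outcomes that weakly favor $G_\circ$ and pass them to $\tilde G$. We then simulate outcomes at the next scale that favor the rule's recommendation, pass these to $\tilde G$, and continue up to scale $u_k$. Independent repetitions of this process give the entries of $L_k$. If $\tilde G$ does well when $G$ is optimal, the process is close in relative entropy to one that favors $G$ at every step. An approximation to $G$ therefore appears early in the menu.

Substituting Theorem 3.3 into Theorem 3.2 gives a completeness property of PWM.

**Corollary 3.1.** *For every decision rule $\tilde G$ using $n$ observations and every $K$, there is a chained PWM rule $\hat G$ using $3n$ observations such that, for all $G$ and $\mu$,*
$$\sup_{P\in\mathcal P(\mu)}E[W(G)-W(\hat G)]\le540\sum_{k=0}^Kb_k(G,\mu)+72M\delta(G,\mu).$$

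Under strict overlap we have $d_u\le2u/\kappa$. Choosing $K$ so that $\tfrac12\sqrt{\kappa/n}<u_0\le\sqrt{\kappa/n}$ then gives
$$\delta(G,\mu)\le4/\sqrt{n\kappa}.\tag{3}$$
Suppose that $n\kappa\ge1$, and that some rule satisfies an oracle inequality $E[W(G)-W(\tilde G)]\le B(G,\mu)$ for all $P\in\mathcal P(\mu)$. The function $B$ is arbitrary, and may favor simple allocations or convenient populations. By Corollary 3.1, a chained PWM rule satisfies the same inequality with right-hand side $C\log(2n)B(G,\mu)+CM/\sqrt{n\kappa}$.

**Remark 3.2.** The lower bound in Theorem 3.1 uses only test distributions with $G\in\mathcal G$. Knowing that the first-best allocation is feasible therefore saves at most a logarithmic factor in regret and a factor of three in sample size.

Under strict overlap, the single sequence $\rho_n:=\rho_n(1)$ suffices for many purposes. It depends only on $\mathcal G$ and $\mathcal M$.

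**Corollary 3.2.** *Under strict overlap,*
$$cM\rho_n\le R_n,\qquad R_{3n}\le\frac{CM}{\kappa\sqrt n}\Big(1+\sum_{m=1}^n\frac{\rho_m}{\sqrt m}\Big).$$
*Hence $R_n\to0$ if and only if $\rho_n\to0$. If $\rho_n\asymp n^{-\alpha}h(n)$ with $0\le\alpha<1/2$ and $h$ slowly varying, then $R_n\asymp\rho_n$.*

In this sense a uniformly good sieve, which Mbakop and Tabord-Meehan (2021) assume, is necessary once the sieve may depend on covariates.

**Remark 3.3.** These results concern statistical limits. Menus can be exponentially long, and we make no claim about computation. We also do not treat unknown propensity scores, or restrictions on outcomes such as margin conditions.

### 3.3 Minimax Regret: Some Examples of Menus

#### 3.3.1 Menus from Coverings

Given $\mu$, let $N_u(\epsilon)$ be the largest number of allocations in $\mathcal G$ whose pairwise $d_u$-distances exceed $\epsilon$. Define
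$$\eta_n(u,\mu)=\inf_{\epsilon>0}\Big\{\epsilon+\frac{\log N_u(\epsilon)}{nu}\Big\}.$$

**Proposition 3.1.** *We always have $\rho_n(u)\ge\frac18\sup_{\mu\in\mathcal M}\eta_n(u,\mu)$. If some $\mu_0\in\mathcal M$ satisfies $\mu\le A\mu_0$ for all $\mu\in\mathcal M$, then also $\rho_n(u)\le A\,\eta_n(u,\mu_0)$.*

For a known or dominated covariate distribution, Theorem 3.1 is thus an explicit entropy formula, valid for every design. For general families the lower bound in Proposition 3.1 cannot be reversed, by Corollary 3.2 and the example of Dudley et al. (1994).

**Example 3.1.** Take two equally likely treatments, a known $\mu$, and a class whose $L_1(\mu)$ entropy has order $\epsilon^{-p}$. Then $\rho_n(u)\asymp u\min\{1,(nu^2)^{-1/(1+p)}\}$. For $p\ne1$ the sum and the maximum have the same order, and $R_n\asymp n^{-1/\max\{2,1+p\}}$. No bracketing condition is needed.

#### 3.3.2 Menus from a Classification Algorithm

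Let $\mathcal T=\{0,1\}$, and let $\mathcal A$ be a possibly randomized map from finite sequences of labelled covariates into $\mathcal G$. Say that $\mathcal A$ *learns $(G,\mu)$ at rate $(V,\alpha)$* if
$$E\,\mu\Big(\mathcal A\big((X_i,G(X_i))_{i\le m}\big)\ne G\Big)\le(V/m)^\alpha\quad\text{for all }m\ge1.$$
The labels here are free of noise. Write $\ell(z)=1+\log z$, and for $z\ge1$ let
$$\phi_\alpha(z)=\begin{cases}(\ell(z)/z)^\alpha,&0<\alpha<1/2,\\ \ell(z)^{3/2}z^{-1/2},&\alpha=1/2,\\ z^{-1/2},&1/2<\alpha<1.\end{cases}$$

**Theorem 3.4.**

*(i) Assume strict overlap. For every $\mathcal A$ and $n$, there is a chained PWM rule $\hat G$ using $3n$ observations with the following property. Whenever $\mathcal A$ learns $(G,\mu)$ at rate $(V,\alpha)$, with $0<\alpha<1$ and $1\le V\le n\kappa$,*
$$\sup_{P\in\mathcal P(\mu)}E[W(G)-W(\hat G)]\le C_\alpha M\,\phi_\alpha(n\kappa/V).$$
*The rule does not depend on $V$ or $\alpha$.*

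*(ii) For every $\alpha\in(0,1)$ there are $\mathcal G$, $\mu$, $V$ and $\mathcal A$ such that $\mathcal A$ learns $(G,\mu)$ at rate $(V,\alpha)$ for all $G\in\mathcal G$, and yet $R_n\ge c_\alpha M\phi_\alpha(n)$ for all $n$ when $\mathcal M=\{\mu\}$ and $e\equiv1/2$.*

For a class of VC dimension $V$, any algorithm that fits the labels learns at rate $(CV,3/4)$, so part (i) recovers the order $M\sqrt{V/(n\kappa)}$. Part (i) also applies to agnostic classification, since a labelled example can be turned into an experimental observation by drawing $D$ at random and rewarding a correct guess. There it improves the general rate $n^{-\alpha/(1+2\alpha)}$ of Hopkins et al. (2024).

## 4 An Application to Monotone Allocations

Let $\mathcal G$ be the class in Example 2.2. We first apply Theorem 3.1 to two designs with limited overlap.

**Proposition 4.1.** *Let $X$ be uniform on $[0,1]^2$ and let $\gamma>1$. Up to constants depending on $\gamma$:*

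*(i) if $e(1|x)=x_1^\gamma/2$, then $R_n\asymp Mn^{-1/(1+\gamma)}$;*

*(ii) if $e(1|x)=|x_1-x_2|^\gamma/2$, then $R_n\asymp Mn^{-1/(2+\gamma)}$.*

In both designs $\Pr(e(1|X)\le s)\asymp s^{1/\gamma}$ for small $s$. The complexity of the class and the tail exponent of the propensity score therefore do not determine the rate. It also matters how much freedom the class has in the region where overlap is poor, which is what $d_u$ records.

We next consider the family $\mathcal M$ of Example 2.2 under strict overlap. Mbakop and Tabord-Meehan (2021) prove the rate $n^{-1/3}$ for PWM, and note that they know of no bound for empirical welfare maximization (EWM) in this setting. Under the stronger assumption of a bounded joint density, they place minimax regret between $n^{-1/2}$ and $n^{-1/2}\log n$. This class is the critical case $p=1$ of Example 3.1, where the two sides of Theorem 3.1 differ. A separate argument, based on the up-right matching theorem, shows that the truth lies strictly between them.

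**Proposition 4.2.** *In Example 2.2, under strict overlap, for all $n\ge2$,*
$$cM\,\frac{\log^{3/4}n}{\sqrt n}\le R_n\le C_A\,\frac M\kappa\,\frac{\log^{3/4}n}{\sqrt n}.$$
*The upper bound is attained by EWM over $\mathcal G$.*

## Appendix A: Proofs of Main Results

By rescaling outcomes, we set $M=1$. We use three standard facts (Tsybakov, 2009, Chapter 2).

- **Bretagnolle–Huber:** $\int\min(dP,dQ)\ge\frac12\exp(-\mathrm{KL}(P\|Q))$.
- **Fano:** if $N\ge2$ distributions have pairwise divergences at most $\beta$, any test among them has average error probability at least $1-(\beta+\log2)/\log N$.
- **Varshamov–Gilbert:** for $q\ge8$, there are at least $2^{q/8}$ subsets of $\{1,\dots,q\}$ that differ pairwise in at least $q/8$ elements.

**Lemma A.1.** *Fix $u\in(0,1]$ and allocations $H,H'$. Let $\Delta=W(H')-W(H)$, $d=d_u(H,H')$, and*
$$\Gamma=\frac{Y\big(\mathbf 1\{D=H'(X)\}-\mathbf 1\{D=H(X)\}\big)}{\max\{e(D|X),u\}},\qquad Z=\Gamma-w_u(X;H,H').$$
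*Then $EZ\ge\Delta-\frac32d$ and $E\exp\{\frac u9(Z-\Delta)\}\le1$.*

*Proof.* Write $w=w_u(X;H,H')$. Where $H(x)=H'(x)$, both $\Gamma$ and $w$ vanish. Elsewhere, each $t\in\{H(x),H'(x)\}$ contributes
$$\pm E[Y(t)\mid X=x]\,\min\{1,e(t|x)/u\}$$
to $E[\Gamma\mid X=x]$. The last factor equals one unless $e(t|x)<u$, and in that case $a_u(x,t)=1$. Since $|Y(t)|\le\frac12$, we get $|E\Gamma-\Delta|\le d/2$. Thus
$$\Delta-\tfrac32d\le EZ\le\Delta-\tfrac12d.$$
Next, $e/\max\{e,u\}^2\le a_u/u$ gives $E[\Gamma^2\mid X]\le w/(4u)$. As $w\le2$ and $u\le1$,
$$EZ^2\le2E\Gamma^2+2Ew^2\le\frac d{2u}+4d\le\frac{9d}{2u}.$$
Finally, $uZ/9\le1$, and $\exp(y)\le1+y+y^2$ for $y\le1$. Hence
$$E\exp(uZ/9)\le1+\frac u9\Big(\Delta-\frac d2\Big)+\frac{ud}{18}\le\exp(u\Delta/9).\qquad\blacksquare$$

**Proof of Theorem 3.2.** Condition on the menus, which are independent of the last $n$ observations. Consider the link at level $k$ from index $i$ to index $j$, where only $i=1$ occurs if $k=0$. Let $\Delta_{kij}$ be its welfare gain, and let $\bar Z_{kij}$ be the sample mean of the variable in Lemma A.1 with $u=u_k$. The link contributes $\bar Z_{kij}-18\log(ij)/(nu_k)$ to $F$. Put
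$$\Xi=\sum_{k,i,j}\Big(\bar Z_{kij}-\Delta_{kij}-\frac{18\log(ij)}{nu_k}\Big)_+.$$
Lemma A.1 gives $E\exp\{\frac{nu_k}9(\bar Z_{kij}-\Delta_{kij})\}\le1$. Using $y_+\le\exp(y-1)$, we obtain
$$E\Xi\le\sum_k\frac{9\exp(-1)}{nu_k}\sum_{i,j}(ij)^{-2}\le\frac{18}{nu_0}.$$
Welfare gains telescope along a chain. So, for the maximizer $\hat{\mathbf j}$ and any chain $\mathbf j$,
$$W(\hat G)-W(G_\circ)\ge F(\hat{\mathbf j})-\Xi\ge F(\mathbf j)-\Xi.\tag{4}$$

Let $j_k$ minimize $d_{u_k}(G,G_{k,j})+\log j/(nu_k)$, and call the two terms at the minimum $x_k$ and $y_k$. Comparison with $j=1$ shows that $y_k\le2$, so $\mathbf j$ is a chain. By the first part of Lemma A.1,
$$EF(\mathbf j)\ge W(H_K)-W(G_\circ)-\sum_k\Big[\frac32d_{u_k}(H_{k-1},H_k)+\frac{18\log(j_{k-1}j_k)}{nu_k}\Big].$$
By (1), the bracket is at most $\frac32(2x_{k-1}+x_k)+9y_{k-1}+18y_k$ for $k\ge1$. For $k=0$ it is at most $\frac32(d_{u_0}(G,G_\circ)+x_0)+18y_0$. Also $W(G)-W(H_K)\le\mu(G\ne H_K)=x_K/2$. Combining these bounds with (4),
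$$E[W(G)-W(\hat G)]\le27\sum_k(x_k+y_k)+\frac32d_{u_0}(G,G_\circ)+\frac{18}{nu_0}.$$
Now average over the menus. $\blacksquare$

The next lemma is the Poisson functional representation of Li and El Gamal (2018), with the index bound of Li and Anantharam (2021). We include the short proof.

**Lemma A.2.** *Let $\Pi$ and $Q$ have the same finite support, and let $\omega_1,\omega_2,\dots$ be independent draws from $Q$. On an enlarged probability space there is an index $J$ with $\omega_J\sim\Pi$ and $E\log J\le\mathrm{KL}(\Pi\|Q)+\log2$.*

*Proof.* Let $f=\Pi/Q$. Let $T_1<T_2<\cdots$ be an independent Poisson process of rate one, and let $J$ minimize $T_j/f(\omega_j)$. The times carrying the mark $\omega$ form a Poisson process of rate $Q(\omega)$, independently across $\omega$. After division by $f(\omega)$, the rate is $\Pi(\omega)$. Hence $\omega_J\sim\Pi$, and the minimum value $\Theta$ is standard exponential and independent of $\omega_J$.

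Given $(\omega_J,\Theta)$, the other points form a Poisson process with the original intensity restricted to $\{(s,\omega):s>\Theta f(\omega)\}$. The expected number of them before $T_J=\Theta f(\omega_J)$ is at most $T_J$. So $E[J\mid\omega_J]\le1+f(\omega_J)$. Two applications of Jensen's inequality give
$$E\log J\le E_\Pi\log(1+f)=\mathrm{KL}(\Pi\|Q)+E_\Pi\log(1+1/f)\le\mathrm{KL}(\Pi\|Q)+\log2.\qquad\blacksquare$$

**Proof of Theorem 3.3.**

*Step 1: one observation.* For $0\le a\le1$, the divergence between the laws on $\{\pm\frac12\}$ with means $a/4$ and $-a/4$ is
$$\frac a2\log\frac{2+a}{2-a}\le a^2.\tag{5}$$
Let $p_u^H(\cdot\mid x)$ be the law of $(D,Y)$ given $X=x$ under $P_{u,H,\mu}$. It does not involve $\mu$, and its support does not depend on $H$. The laws for $G$ and $H$ agree if $G(x)=H(x)$. Otherwise they differ only in the outcomes of the treatments $G(x)$ and $H(x)$. Since $e(t|x)a_u(x,t)\le u$, (5) gives
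$$\mathrm{KL}\big(p^G_u(\cdot\mid x)\,\|\,p^H_u(\cdot\mid x)\big)\le u\,w_u(x;G,H).\tag{6}$$

*Step 2: the menus.* Let $I_l=\{1,\dots,n\}$ for even $l$ and $I_l=\{n+1,\dots,2n\}$ for odd $l$. Draw independent copies $\xi_0,\dots,\xi_K$ of the randomization used by $\tilde G$. Let $\mathcal F$ be generated by these and $X_1,\dots,X_{2n}$.

For an array $\zeta_l\in(\mathcal T\times\{\pm\frac12\})^{I_l}$ of artificial treatments and outcomes, let $H_l(\zeta_l)$ be the output of $\tilde G$ on the covariates $(X_i)_{i\in I_l}$ combined with $\zeta_l$, using $\xi_l$. Put $H_{-1}=G_\circ$, and let
$$p_l^H(\zeta_l)=\prod_{i\in I_l}p^H_{u_l}(\zeta_{l,i}\mid X_i).$$
Given $\mathcal F$, define two laws for $(\zeta_0,\dots,\zeta_k)$:
$$Q_k=\prod_{l=0}^kp_l^{H_{l-1}(\zeta_{l-1})}(\zeta_l),\qquad\Pi^G_k=\prod_{l=0}^kp_l^G(\zeta_l).$$
They have the same finite support. Draw $\omega_1,\omega_2,\dots$ independently from $Q_k$, and let $G_{k,j}$ be $H_k$ evaluated at the last array of $\omega_j$. This defines a menu $L_k$, and its construction involves neither $G$ nor $\mu$.

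*Step 3: the divergence.* Fix $G$ and $\mu$, and suppose that the arrays are drawn from $\Pi_k^G$. Then $(X_i,\zeta_{l,i})_{i\in I_l}$ is a sample of size $n$ from $P_{u_l,G,\mu}$. By (2),
$$E\,d_{u_l}(G,H_l)=4b_l.\tag{7}$$
Moreover, $H_{l-1}$ is independent of $(X_i)_{i\in I_l}$. Indeed, under $\Pi_k^G$ the conditional law of $\zeta_{l-1}$ involves only the covariates in $I_{l-1}$, which is disjoint from $I_l$. The chain rule for relative entropy, followed by (6), this independence, (1) and (7), gives
$$\begin{aligned}E\,\mathrm{KL}(\Pi_k^G\|Q_k)&\le\sum_{l=0}^ku_l\,E\sum_{i\in I_l}w_{u_l}(X_i;G,H_{l-1})=\sum_{l=0}^knu_l\,E\,d_{u_l}(G,H_{l-1})\\&\le nu_0\,d_{u_0}(G,G_\circ)+8n\sum_{l=1}^ku_lb_{l-1}.\end{aligned}\tag{8}$$

*Step 4: the cost of the menu.* Apply Lemma A.2 to $\Pi_k^G$ and $Q_k$, conditionally on $\mathcal F$. Bound the minimum in the definition of $r$ by its value at $J$. Since $\omega_J\sim\Pi^G_k$, (7) gives
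$$r(u_k;L_k,G,\mu)\le4b_k+\frac{E\,\mathrm{KL}(\Pi_k^G\|Q_k)+\log2}{nu_k}.$$
Insert (8) and use $u_l/u_k=2^{l-k}$. $\blacksquare$

**Proof of Theorem 3.1.** Fix $G_\circ\in\mathcal G$ and let $\Lambda(u)=\sup_{\mu\in\mathcal M}\sup_{G\in\mathcal G}d_u(G,G_\circ)$. We first show that
$$\frac12\min\Big\{\frac{\Lambda(u)}2,\frac{\log2}{nu}\Big\}\le\rho_n(u)\le\Lambda(u),\qquad R_n\ge\frac{\Lambda(u)}{16}\exp(-nu\Lambda(u)).\tag{9}$$
A menu that starts with $G_\circ$ gives the upper bound on $\rho_n(u)$. For the other two bounds, fix $G$ and $\mu$, and let $d=d_u(G,G_\circ)$.

The first entry of any menu is at distance at least $d/2$ from $G$ or from $G_\circ$, and every later entry costs at least $\log2/(nu)$. Averaging over these two allocations and taking the supremum over $(G,\mu)$ gives the lower bound on $\rho_n(u)$.

By (2), the regrets of any allocation under $P_{u,G,\mu}$ and $P_{u,G_\circ,\mu}$ add up to at least $d/4$. By (6), the two sampling distributions have divergence at most $nud$. The Bretagnolle–Huber inequality yields $2R_n\ge\frac d8\exp(-nu\Lambda(u))$, which completes the proof of (9).

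Suppose that $n\Lambda(1)<1$. Then (9) gives $R_n\ge c\Lambda(1)\ge c\rho_n(u)$ for all $u$. The rule that always chooses $G_\circ$ has regret at most $\Lambda(1)/2\le2\rho_n(1)$. Both claims follow in this case.

Otherwise, let $u_0$ be the smallest number of the form $2^{-K}$, $K\ge0$, with $nu_0\Lambda(u_0)\ge1$. Since $\Lambda\le2$, we have $u_0\in\mathcal U_n$. By minimality and (1), $nu_0\Lambda(u_0)<4$. Therefore, for all $G\in\mathcal G$ and $\mu\in\mathcal M$,
$$\delta(G,\mu)\le2\Lambda(u_0),\qquad\Lambda(u_0)\le12\rho_n(u_0),\qquad\Lambda(u_0)\le CR_n,$$
where the last two inequalities come from (9).

Theorem 3.2, with menus that approach the infima $\rho_n(u_k)$, now gives $R_{3n}\le C\sum_k\rho_n(u_k)$. Theorem 3.3, with rules whose maximum regret approaches $R_n$, gives
$$\rho_n(u_k)\le20R_n+2\Lambda(u_0)\le CR_n.$$
For the remaining scales $u<u_0$, we have $\rho_n(u)\le\Lambda(u_0)\le CR_n$. $\blacksquare$

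**Proof of Corollary 3.2.** The lower bound is immediate. The sequence $\rho_m$ is nonincreasing, because a menu may ignore covariates. Under strict overlap, $d_u\le(u/\kappa)d_1$. The scales with $nu^2<1$ thus contribute at most $4/(\kappa\sqrt n)$ to $\sum_u\rho_n(u)$. For any other scale, put $m=\lfloor nu^2\rfloor$. Then $1/(nu)\le u/m$ and $u\le\sqrt{2m/n}$, so
$$\rho_n(u)\le\frac u\kappa\rho_m\le\frac{2}{\kappa\sqrt n}\sum_{\lfloor m/4\rfloor<i\le m}\frac{\rho_i}{\sqrt i}.$$
These ranges of $i$ are disjoint for different $u\in\mathcal U_n$, so Theorem 3.1 gives the upper bound. That bound tends to zero when $\rho_n$ does. The last claim follows from the monotonicity of $R_n$ and Karamata's estimate $\sum_{m\le n}m^{-1/2-\alpha}h(m)\asymp n^{1/2-\alpha}h(n)$. $\blacksquare$

**Proof of Proposition 3.1.** For the upper bound, use as a menu a maximal $\epsilon$-separated set under $\mu_0$. It is an $A\epsilon$-cover under every $\mu\in\mathcal M$, and $A\ge1$.

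For the lower bound, fix $\mu$ and suppose that $\epsilon=\eta_n(u,\mu)/2$ is positive. By the definition of $\eta_n$, there is an $\epsilon$-separated set of finite size $N$ with $\log N\ge nu\epsilon$. Each entry of a menu is within $\epsilon/2$ of at most one member of this set. At least half of the members are therefore farther than $\epsilon/2$ from all of the first $\lfloor N/2\rfloor$ entries. Later entries have $j\ge\sqrt N$, so they cost at least $\epsilon/2$. Averaging over the set gives $\rho_n(u)\ge\epsilon/4$. $\blacksquare$

We will use the following consequence. If, under some $\mu\in\mathcal M$, there are $N$ feasible allocations with pairwise $d_u$-distances at least $\epsilon$, then
$$\rho_n(u)\ge\tfrac18\min\{\epsilon,\log N/(nu)\}.\tag{10}$$

**Proof of Theorem 3.4.** Constants in this proof may depend on $\alpha$.

*(i)* We encode label sequences by the algorithm's mistakes, a device used by Ben-David et al. (2009). Fix the randomization of $\mathcal A$. For $m=2^i\le2n$ and $y\in\{0,1\}^m$, call $h\le m$ a *mistake* if $\mathcal A$, trained on $(X_l,y_l)_{l<h}$, does not predict $y_h$ at $X_h$. The prediction for $h=1$ is made by $G_\circ$. The set of mistakes determines $y$.

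Order the vectors $y$ by their number of mistakes. If $y$ has rank $j$, place $\mathcal A((X_l,y_l)_{l\le m})$ at position $2^i(2j-1)$ of a menu $L$. Fill the unused positions with $G_\circ$. We use this menu at every scale, with $K$ chosen as for (3).

Suppose that $m\ge V$, and let $\theta=(V/m)^\alpha$. A vector with $s$ mistakes has rank at most
$$\sum_{l\le s}\binom ml\le\theta^{-s}(1+\theta)^m.$$
For $y_l=G(X_l)$, we have $Es\le1+\sum_{1\le h<m}(V/h)^\alpha\le Cm\theta$. Also $\log(2m)\le Cm^{1-\alpha}\le Cm\theta$. The menu therefore has an entry $G_J$ with
$$E\mu(G_J\ne G)\le\theta,\qquad E\log J\le Cm\theta\,\ell(m/V).\tag{11}$$

Let $z=n\kappa/V$. For a scale $u$, put $\lambda=u/\kappa$, $\bar\lambda=\min\{1,\lambda\}$ and $v=z\lambda\bar\lambda$. Then $d_u(G,H)\le2\bar\lambda\,\mu(G\ne H)$, so $r(u;L,G,\mu)\le2\bar\lambda$. If $v\ge1$, take $m$ to be the power of two in $[Vv/\ell(v),\,2Vv/\ell(v))$. It satisfies $V\le m\le2n$ and $m\,\ell(m/V)\le4Vv=4nu\bar\lambda$. Hence (11) gives
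$$r(u;L,G,\mu)\le C\bar\lambda\,(\ell(v)/v)^\alpha.\tag{12}$$

We now sum over scales, along which $\lambda$ doubles. Those with $\lambda<z^{-1/2}$ contribute at most $Cz^{-1/2}$. Those with $\lambda>1$ contribute at most $C(\ell(z)/z)^\alpha$. The rest contribute at most
$$Cz^{-1/2}\sum_s s^{1-2\alpha}\ell(s^2)^\alpha,$$
where $s=\lambda\sqrt z$ doubles through $[1,\sqrt z]$. Each of these three quantities is at most $C\phi_\alpha(z)$. So is $\delta$, by (3). Theorem 3.2 gives the claim.

*(ii)* For each $j\ge1$, create $B_j=\lceil2^{(1-\alpha)j}\rceil$ blocks of $N_j=\lceil2^{\alpha j/2}\rceil+3$ points each, with all blocks disjoint. Give each of these points mass $q_j=c_0 2^{-j}$. Since $\sum_jB_jN_j2^{-j}<\infty$, we can choose $c_0$ to make the total mass one. Let $\mathcal G$ consist of the sets with at most one point in each block.

Let $\mathcal A$ return the set of points seen with label one if that set is feasible, and the empty set otherwise. Its expected error is at most
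$$\sum_jB_jq_j\exp(-mq_j)\le Cm^{-\alpha},$$
so it learns at rate $(V,\alpha)$ for a suitable $V\ge1$.

For the lower bound, choose one point in each block, uniformly and independently. Let $Y(0)=0$. On a block of level $j$, let $Y(1)=\pm\frac12$ have mean $\lambda_j/4$ at the chosen point and $-\lambda_j/4$ elsewhere, where
$$\lambda_j=\min\Big\{1,\sqrt{\frac{\log N_j}{4nq_j}}\Big\}.$$
The set of chosen points is first-best and feasible, so regret is a sum of nonnegative contributions from the blocks. By (5), moving the chosen point within one block changes the sampling distribution by a divergence of at most $nq_j\lambda_j^2\le\frac14\log N_j$.

Apply Fano's inequality conditionally on the choices in the other blocks. Since $N_j\ge4$, any rule errs on this block with probability at least $1/4$. An error costs at least $q_j\lambda_j/4$. Thus
$$R_n\ge\frac1{16}\sum_jB_jq_j\lambda_j\ge c\sum_j2^{-\alpha j}\min\big\{1,\sqrt{j2^j/n}\big\}.$$
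For $\alpha<1/2$, keep one term with $2^j\asymp n/\ell(n)$. For $\alpha=1/2$, keep the terms with $j\le\max\{1,\frac12\log_2n\}$. For $\alpha>1/2$, keep $j=1$. In each case $R_n\ge c\phi_\alpha(n)$. $\blacksquare$

The two remaining proofs use a grid approximation. Call a subset of the square *monotone* if it is closed under moving up or left. Cut the square into $q$ columns and $q$ rows, and call a monotone union of cells a *staircase*. There are at most $\binom{2q}q\le4^q$ staircases, and each agrees almost everywhere with an element of $\mathcal G$.

For a staircase $U$, let $\partial U$ consist of the first cell outside $U$, if there is one, on each of the $2q-1$ diagonals running from upper left to lower right. The cells contained in a monotone set $G$ form a staircase $U$. If $G$ meets a cell, it contains all earlier cells on the same diagonal. Hence
$$U\subseteq G\subseteq U\cup\partial U.\tag{13}$$

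**Proof of Proposition 4.1.** Constants may depend on $\gamma$. Write $e(1|x)=s(x)^\gamma/2$, and let $\nu_u$ be the measure with density $\min\{1,u/s(x)^\gamma\}$. Then
$$\nu_u(G\triangle H)\le d_u(G,H)\le4\nu_u(G\triangle H).$$
In both designs $\nu_u$ has total mass of order $u^{1/\gamma}$, so $\rho_n(u)\le Cu^{1/\gamma}$.

*(i)* Here $\nu_u$ is a product measure, so we can choose a grid whose cells have equal $\nu_u$-mass. By (13) and Proposition 3.1, $\rho_n(u)\le C(u^{1/\gamma}/q+q/(nu))$ for every $q\ge1$. Let $u_*=n^{-\gamma/(1+\gamma)}$. For $u\ge u_*$, optimizing over $q$ gives $\rho_n(u)\le C(u^{1/\gamma-1}/n)^{1/2}$. Our two bounds decay geometrically on either side of $u_*$, so $\sum_u\rho_n(u)\le Cn^{-1/(1+\gamma)}$. For the reverse inequality, apply (10) at a scale $u\asymp u_*$ to the allocations with $f\equiv0$ and $f\equiv1$.

*(ii)* The uniform grid gives $\rho_n(u)\le C(1/q+q/(nu))$, and hence $\rho_n(u)\le C(nu)^{-1/2}$. This bound meets $u^{1/\gamma}$ at $u_*=n^{-\gamma/(2+\gamma)}$, so $\sum_u\rho_n(u)\le Cn^{-1/(2+\gamma)}$.

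For the reverse inequality, take $u\asymp u_*$ and $q=\lceil8u^{-1/\gamma}\rceil$. The density of $\nu_u$ equals one on the $q$ cells along the line $x_1=x_2$. Any subset of these cells, together with all cells strictly above that diagonal, is a staircase. The Varshamov–Gilbert bound and (10) give
$$\rho_n(u)\ge c\min\{1/q,\,q/(nu)\}\ge cn^{-1/(2+\gamma)}.$$

In both cases, Theorem 3.1 and the monotonicity of $R_n$ finish the proof. $\blacksquare$

**Proof of Proposition 4.2.** For points $x_1,\dots,x_m$ in the square and independent fair signs $\sigma_i$, let
$$S(x_1,\dots,x_m)=E_\sigma\max_{G\text{ monotone}}\sum_i\sigma_i\mathbf 1\{x_i\in G\}.$$
By Jensen's inequality, adding points does not decrease $S$. Let $s_m$ be its mean for $m$ independent uniform points.

We use the up-right matching theorem (Shor, 1986; Rhee and Talagrand, 1988; Leighton and Shor, 1989), in the form stated by Coffman and Shor (1991). Give $m$ uniform points independent fair signs, and match as many minus points as possible to distinct plus points lying above and to their right. The expected number of unmatched points is then of order $\sqrt m\log^{3/4}m$.

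By Hall's theorem, the number of unmatched minus points is the largest excess of minus over plus points in a set closed under moving up or right. The number of unmatched plus points has the same mean. After reflecting the square and the signs, the expected total is therefore $2s_m$. So there are universal constants with
$$c_1\sqrt m\log^{3/4}m\le s_m\le C_1\sqrt m\log^{3/4}(m+1).\tag{14}$$

*Upper bound.* The inverse propensity scores are bounded by $1/(2\kappa)$ in absolute value. By symmetrization and contraction, the regret of EWM is at most $(n\kappa)^{-1}ES$, with $S$ evaluated at the $n$ sample covariates.

Represent $X_2$ as its quantile function evaluated at a uniform variable $X_2'$, and draw $X_1$ from its conditional law given $X_2$. Then $(X_1,X_2')$ has a density $g\le A$, and monotone sets pull back to monotone sets. Take $m=\lceil2An\rceil$ uniform points and retain each with probability $g/A$. The retained points are draws from $g$, and at least $n$ are retained with probability at least $1/2$. Hence $ES\le2s_m$, and (14) gives the upper bound.

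*Lower bound.* Let $X$ be uniform, and use the uniform grid with $m=q^2$ cells. Attach independent fair signs $\sigma_b$ to the cells $b$. For an independent, uniformly chosen set $\mathcal C$ of $r\le m$ cells, put
$$\psi(r)=E\max_{U\text{ staircase}}\ \sum_{b\in\mathcal C,\ b\subseteq U}\sigma_b.$$
The function $\psi$ is nondecreasing and subadditive. We compare it with $s_r$ in both directions.

First, $r$ uniform points occupy a number $r'$ of cells with $Er'\ge r/2$. Given $r'$, the occupied set is uniformly distributed. Keeping one point per occupied cell shows that $s_r\ge E\psi(r')$. Subadditivity gives $\psi(r)\le(2r/r')\psi(r')$. Therefore
$$\psi(r)\le4s_r.\tag{15}$$

Second, take $m$ uniform points, and let $\mathcal C_t$ be the set of cells that contain at least $t$ of them. Then $E|\mathcal C_t|\le m/t!$, and $\mathcal C_t$ is uniformly distributed given its size. The number of points in a fixed $\partial U$ is binomial with mean at most $2q$. By the exponential moment bound, its maximum over staircases has mean at most $q\log4+2q(\exp(1)-1)\le5q$.

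Use (13) to replace monotone sets by staircases, and group together the $t$-th points of all cells. For any integer $t_0\ge1$, (14) and (15) give
$$s_m\le5q+\sum_{t\ge1}E\psi(|\mathcal C_t|)\le5q+t_0\psi(m)+4C_1\sqrt m\log^{3/4}(m+1)\sum_{t>t_0}(t!)^{-1/2}.$$
Taking $t_0$ to be a large universal constant and using the lower bound in (14), we conclude that for all large $m$,
$$\psi(m)\ge c_2\sqrt m\log^{3/4}m.\tag{16}$$

Now let $m\ge n$. Put $Y(0)=0$, and $Y(1)=\sigma_b/2$ on cell $b$. Averaging over the signs gives $EW^*_{\mathcal G}\ge\psi(m)/(2m)$. Given the data, the signs of cells that contain no observation remain fair, so those cells contribute nothing to the expected welfare of a decision rule. At most $n$ cells are occupied. By (13), every rule $\tilde G$ with values in $\mathcal G$ therefore has $EW(\tilde G)\le(\psi(n)+2q)/(2m)$. Thus
$$R_n\ge\frac{\psi(m)-\psi(n)-2q}{2m}.$$
Take $q=\lceil B\sqrt n\rceil$, with $B$ a large universal constant. By (14)–(16), the right-hand side is at least $cn^{-1/2}\log^{3/4}n$ for large $n$. Monotonicity of $R_n$ extends this to all $n\ge2$. $\blacksquare$

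## Appendix B: Supplement to Remark 3.1

Both examples have two treatments, $e\equiv1/2$ and $M=1$.

For the first, take the problem of Theorem 3.4(ii) with $\alpha=1/2$. By (12), and the bound $r\le2\bar\lambda$ when $v<1$, we have $\max_u\rho_n(u)\le C\sqrt{\log n/n}$ for large $n$. On the other hand, $R_n\ge cn^{-1/2}\log^{3/2}n$. Minimax regret thus exceeds the maximum by a factor of order $\log n$. By Theorem 3.1, it has the order of the sum.

For the second, let $\mathcal X=\{0,1,2,\dots\}$ and let $\mathcal G$ contain all subsets. Let $\mathcal M=\{\mu_m:m\ge1\}$, where $\mu_m$ puts mass $m^{-2}$ on each of $1,\dots,m$ and the rest on $0$. EWM decides separately at each point, and its regret is at most
$$\sum_x\sqrt{\mu_m(x)/n}\le2/\sqrt n.$$
For $n^{-1/2}\le u\le1/2$, we have $d_u(G,H)=4u\,\mu(G\ne H)$. Taking $m=\lceil8u\sqrt n\rceil$, the Varshamov–Gilbert bound and (10) give $\rho_n(u)\ge c/\sqrt n$. Hence $\sum_u\rho_n(u)\ge cn^{-1/2}\log n$ for large $n$, while $R_n\asymp\max_u\rho_n(u)\asymp n^{-1/2}$.
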